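\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\om}{\varpi}
\newcommand{\tbs}{\tilde{B}^{2,s}}
\newcommand{\mv}[1]{\mathtt{#1}}

\title{Short Proofs for the Crystals $B^{2,s}$ of Type $D_n^{(1)}$\\
and for the Local Relations in Doubly Laced Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Schilling and Sternberg that
identifies the Kirillov--Reshetikhin crystal $B^{2,s}$ of type
$D_n^{(1)}$ with a combinatorial crystal $\tbs$. The $0$-arrows are
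governed by permutations of intervals of integers. A bound on one
coordinate of the weight forces each permutation to reverse its
interval. Neither tableaux, perfectness nor the energy function is
used. We also give a short proof of the other principal result of
Sternberg's dissertation, the list of local relations in doubly laced
crystals, including its minimality assertions.
\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

\paragraph{Kirillov--Reshetikhin crystals.}
Hatayama et al.\ \cite{HKOTT,HKOTY} predicted that the
Kirillov--Reshetikhin modules $W^{r,s}$ of a quantum affine algebra have
crystal bases $B^{r,s}$. For type $D_n^{(1)}$ and $r=2$, their
conjecture says that $B^{2,s}$ is perfect of level $s$, that it has a
prescribed energy function, and that deleting its $0$-arrows leaves the
$D_n$-crystal
\begin{equation}\label{eq:C}
  C_s=\bigoplus_{k=0}^{s}B(k\om_2).
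\end{equation}
Schilling and Sternberg \cite{SS}, \cite[Chapter 3]{St} defined an
involution $\sigma$ of $C_s$, and made $C_s$ into an affine crystal
$\tbs$ by setting $f_0=\sigma f_1\sigma$. They proved that the
conjectured properties imply $B^{2,s}\simeq\tbs$. Their proof develops a
sliding algorithm for type $D$ tableaux, classifies the minimal elements
of $\tbs$, and ends with an induction on $s$ based on the energy function.

Fourier, Schilling and Shimozono \cite{FSS} obtained a uniqueness theorem
from Demazure crystals, assuming among other things that the Dynkin
automorphism acts on the crystal. Okado and Schilling \cite{OS} proved
that $B^{r,s}$ exists, and identified it with $\tilde B^{r,s}$ for all
$r\le n-2$. The identification is an induction that rests on two results
of Schilling \cite{Sch}: the regularity of $\tilde B^{r,s}$, and a rule
for the action of $e_1$ on pairs of $\pm$ diagrams. For $r=2$ we will
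need neither. In their place we compute a single string length.

\paragraph{Local structure of crystals.}
Stembridge \cite{Stem} characterized simply laced crystals by local
axioms, and observed two further relations in type $C_2$. Sternberg
\cite{St2}, \cite[Chapter 4]{St} showed that these complete the list, by
means of $C_2$ tableaux and an inspection of trees of operator sequences.
Axioms for these crystals were studied later in \cite{DKK,Ts}. In
\cite{Ts} the relations are derived again from Lusztig's parametrization.

\subsection{Summary of Main Results}

Call a finite $D_n^{(1)}$-crystal with weights of level zero
\emph{regular} if, for each proper subset of the Dynkin nodes, the arrows
with those colors form the crystal of a finite-dimensional module over
the corresponding subalgebra. The crystal basis of a finite-dimensional
$U_q'(D_n^{(1)})$-module is regular, by restriction of the module. The
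involution $\sigma$ is recalled in Definition \ref{def:sigma}.

\begin{theorem}\label{thm:KR}
Let $n\ge4$ and $s\ge0$. Let $B$ be a regular $D_n^{(1)}$-crystal whose
underlying $D_n$-crystal is $C_s$. Then $f_0=\sigma f_1\sigma$ and
$e_0=\sigma e_1\sigma$ on $B$. In particular, if $B^{2,s}$ exists with
the classical decomposition \eqref{eq:C}, then $B^{2,s}\simeq\tbs$.
\end{theorem}

This contains \cite[Theorem 1.2.2]{St} and \cite[Theorem 1.1]{SS}, whose
hypotheses are stronger. The remaining hypothesis on $B^{2,s}$ is known
to hold \cite{Ch,OS}.

Several ideas in the proof have earlier sources. The comparison of the
restrictions to $\{1,2,\dots,n\}$ and $\{0,2,\dots,n\}$ comes from
\cite{OS}. Weight bounds and the commutation of the colors $0$ and $1$
are used in \cite[Section 4]{FSS} to find certain $0$-arrows. An
inequality forcing an order reversal occurs in \cite[Section 3.3.6]{St},
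where it comes from perfectness and covers only special components. What
appears to be new is the inequality \eqref{eq:key}, which covers all
components at once.

For the second theorem, let $v$ be a vertex of a crystal. A
\emph{relation at $v$} is an equality $Ev=E'v\ne0$, where $E$ and $E'$
are words in $e_i,e_j$ such that $E$ applies $e_i$ first and $E'$ applies
$e_j$ first. The two words have equal length, called the \emph{degree} of
the relation.

\begin{theorem}\label{thm:local}
Let $\mathfrak g$ be a symmetrizable Kac--Moody algebra whose rank two
Dynkin subdiagrams have type $A_1\times A_1$, $A_2$ or $C_2$. Let $v$ be
a vertex in the crystal of an irreducible integrable highest weight
module, with $e_iv\neq0$, $e_jv\ne0$ and $i\ne j$. If $i,j$ span a
diagram of type $C_2$, name them so that $\alpha_j$ is short. Then one of
the following holds, with nonzero common value:
\begin{enumerate}
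\item $e_ie_jv=e_je_iv$;
\item $e_ie_j^2e_iv=e_je_i^2e_jv$;
\item $e_ie_j^3e_iv=e_je_ie_je_ie_jv=e_j^2e_i^2e_jv$;
\item $e_ie_j^3e_i^2e_jv=e_ie_j^2e_ie_je_ie_jv
      =e_je_i^2e_j^3e_iv=e_je_ie_je_ie_j^2e_iv$.
\end{enumerate}
In cases 2, 3 and 4, every relation at $v$ of degree at most $4$, $5$
and $7$, respectively, equates two of the displayed words. The same is
true with $f_i,f_j$ in place of $e_i,e_j$.
\end{theorem}

This is \cite[Theorem 1.2.4]{St}. As in the proof given there, the
minimality assertion concerns words that start with different operators.
The four moves and two statistics in our proof are those of
\cite[Section 4.3]{St}. We read them off from the Kashiwara embedding
instead of tableaux, and we replace the inspection of trees by counting.

\subsection{Outline}

Section \ref{sec:KR} proves Theorem \ref{thm:KR}, and Section
\ref{sec:local} proves Theorem \ref{thm:local}. The two sections are
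independent. We do not treat $r>2$, the affine tableau model of
\cite{St}, or the direct verification that $\tbs$ is perfect. The two
theorems do not depend on them.

\section{The Family $B^{2,s}$ of Type $D_n^{(1)}$}\label{sec:KR}

\subsection{Preliminaries}

We identify level zero weights with $D_n$ weights, written in the
standard orthonormal basis $\epsilon_1,\dots,\epsilon_n$. Thus
$\om_2=\epsilon_1+\epsilon_2$ and
\[
 \alpha_0=-\epsilon_1-\epsilon_2,\qquad
 \alpha_p=\epsilon_p-\epsilon_{p+1}\quad(1\le p<n),\qquad
 \alpha_n=\epsilon_{n-1}+\epsilon_n .
\]
Write $\wt_p(b)$ for the $p$-th coordinate of $\wt(b)$. As usual,
$\varepsilon_p(b)$ and $\varphi_p(b)$ count how often $e_p$ and $f_p$ can
be applied to $b$, and we put $e_p^{\max}b=e_p^{\varepsilon_p(b)}b$. The
weights of $B(k\om_2)$ lie in the convex hull of the vectors
$k(\pm\epsilon_p\pm\epsilon_q)$ with $p\neq q$, so
\begin{equation}\label{eq:bound}
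  \wt_2(b)\le s\qquad\text{for all } b\in C_s .
\end{equation}

We use three standard facts about finite-dimensional modules over
semisimple Lie algebras.
\begin{enumerate}
\item[(F1)] The crystal of such a module is determined up to isomorphism
by its character \cite{K91}.
\item[(F2)] If $s_{p_1}\cdots s_{p_N}$ is a reduced word for the longest
element of the Weyl group and $b\in B(\lambda)$, then
$e_{p_N}^{\max}\cdots e_{p_1}^{\max}b$ is the highest weight vertex. This
is the basis of the string parametrization \cite{K93}, \cite[Section 1]{Li}.
\item[(F3)] In type $D_\ell$ with $\ell\ge3$, let $H_m$ be the character
of the $m$-th symmetric power of the vector representation, with $H_m=0$
for $m<0$. Let $R_m$ be the row vector
$(H_{m+1}-H_{m-1},\,H_{m+2}-H_{m-2})$. For integers $a\ge b\ge0$, the
irreducible character of highest weight $(a,b,0,\dots,0)$ is
$\det(R_{a-1},R_{b-2})$ \cite[Section 24.2]{FH}.
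\end{enumerate}

\subsection{Branching Components}

Let $J=\{2,\dots,n\}$, a subdiagram of type $D_{n-1}$. A vertex is
\emph{$J$-highest} if $e_p$ kills it for all $p\in J$. The coordinate
$\wt_1$ is constant on each $J$-component, and its value is called the
\emph{stratum} in \cite{St}. The following branching rule is classical
(see \cite{KT}). We include the calculation.

\begin{lemma}\label{lem:branch}
For all integers $k\ge\mu_1\ge\mu_2\ge0$ and each
$j\in\{\mu_1-\mu_2,\ \mu_1-\mu_2-2,\ \dots,\ \mu_2-\mu_1\}$, the crystal
$B(k\om_2)$ has exactly one $J$-highest vertex $b(k,\mu,j)$ of weight
$(j,\mu_1,\mu_2,0,\dots,0)$. It has no other $J$-highest vertices.
\end{lemma}

\begin{proof}
Let $t=e^{\epsilon_1}$. Put $\chi_p=t^p+t^{p-2}+\dots+t^{-p}$ for
$p\ge0$, and $\chi_p=0$ for $p<0$. Let primes refer to $D_{n-1}$. The
vector representation has character $t+t^{-1}+H_1'$, so
$R_m=\sum_p\chi_pR'_{m-p}$. Also $R'_m=0$ for $m<-2$. Expanding
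$\det(R_{k-1},R_{k-2})$ by bilinearity and using (F3) gives
\[
 \ch\, B(k\om_2)=\sum_{\mu_1\ge\mu_2\ge0}
 \bigl(\chi_{k-\mu_1}\chi_{k-\mu_2}-\chi_{k-\mu_1-1}\chi_{k-\mu_2+1}\bigr)
 \,\ch\,B'(\mu).
\]
The coefficient is $0$ if $\mu_1>k$. Otherwise it is
$\chi_{\mu_1-\mu_2}$, by the Clebsch--Gordan rule.
\end{proof}

So for fixed $\mu$ and $j$, the vertices $b(k,\mu,j)$ of $C_s$ are
indexed by the interval $\mu_1\le k\le s$. They are told apart by their
$1$-strings.

\begin{lemma}\label{lem:string}
We have $\varphi_1(b(k,\mu,j))=k-\mu_1$.
\end{lemma}

\begin{proof}
Let $w_0$ and $w_J$ be the longest elements for $D_n$ and for $J$. The
product
\[
 w=s_1\,(s_2\cdots s_{n-2}\,s_{n-1}s_n\,s_{n-2}\cdots s_2)\,s_1
\]
changes the signs of $\epsilon_1$ and $\epsilon_n$, so $w_0=w_Jw$. It has
$2n-2=\ell(w_0)-\ell(w_J)$ letters. Hence a reduced word for $w_J$
followed by this word is a reduced word for $w_0$.

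Apply (F2) to this word and $b=b(k,\mu,j)$. The letters of $w_J$ leave
$b$ unchanged. The highest weight vertex $u$ of $B(k\om_2)$ is therefore
\[
 u=e_1^{\max}\,E\,e_1^{\max}\,b,
\]
where $E$ is a product of operators $e_p$ with $p\in J$. Since
$\varphi_1(u)=\langle h_1,k\om_2\rangle=0$, the leftmost $e_1^{\max}$
acts trivially. Since $E$ preserves $\wt_1$, comparing first coordinates
gives $k=j+\varepsilon_1(b)$. Finally,
$\varphi_1(b)=\varepsilon_1(b)+\langle h_1,\wt(b)\rangle=(k-j)+(j-\mu_1)$.
\end{proof}

\subsection{The Crystal Automorphism}

\begin{definition}\label{def:sigma}
Let $\sigma$ be the unique involution of $C_s$ that commutes with
$e_p,f_p$ for $p\in J$ and satisfies
\[
  \sigma\,b(k,\mu,j)=b(s+\mu_1-k,\ \mu,\ -j).
\]
The crystal $\tbs$ is $C_s$ together with $e_0=\sigma e_1\sigma$ and
$f_0=\sigma f_1\sigma$.
\end{definition}

This is the map of \cite[Sections 3.1.5 and 3.2.2]{St}. It keeps the
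$D_{n-1}$ shape $\mu$, negates the stratum, and reverses the interval of
classical components in which that shape occurs.

From now on, $B$ is as in Theorem \ref{thm:KR}. Let $\theta$ be the
reflection that negates the first coordinate of a weight.

\begin{lemma}\label{lem:tau}
There is a bijection $\tau:B\to B$ such that $\tau f_1=f_0\tau$,
$\tau f_p=f_p\tau$ for $p\in J$, and $\wt(\tau b)=\theta\,\wt(b)$.
\end{lemma}

\begin{proof}
The reflection $\theta$ exchanges $\alpha_0$ and $\alpha_1$ and fixes the
other simple roots. In $B$, delete the $1$-arrows, recolor the $0$-arrows
with $1$, and replace $\wt$ by $\theta\circ\wt$. By regularity, the
result $B^\theta$ is the crystal of a finite-dimensional $D_n$-module.
Its character is $\theta(\ch\,C_s)$. This equals $\ch\,C_s$, because
Lemma \ref{lem:branch} is symmetric under $j\mapsto-j$. By (F1) there is
an isomorphism $\tau:C_s\to B^\theta$, and it has the stated properties.
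\end{proof}

\subsection{Proof of Theorem \ref{thm:KR}}

Fix $\mu$ and $j$. The map $\tau$ carries the $J$-highest vertices of
weight $(j,\mu)$ bijectively to those of weight $(-j,\mu)$. By Lemma
\ref{lem:branch}, there is a permutation $\pi$ of
$\{\mu_1,\mu_1+1,\dots,s\}$ such that
\[
   \tau\,b(k,\mu,j)=b(\pi(k),\mu,-j).
\]
Call this vertex $c$. Applying Lemma \ref{lem:string} to both sides, and
using $\tau f_1=f_0\tau$, we get
\[
   \varphi_0(c)=k-\mu_1,\qquad \varphi_1(c)=\pi(k)-\mu_1 .
\]
The nodes $0$ and $1$ are not adjacent. By regularity, each
$\{0,1\}$-component of $B$ is the product of a $0$-string and a
$1$-string. Hence
\[
   c'=f_0^{\,k-\mu_1}f_1^{\,\pi(k)-\mu_1}c\neq0 .
\]
Each of $f_0$ and $f_1$ raises $\wt_2$ by one, and $\wt_2(c)=\mu_1$. Thus
$\wt_2(c')=k+\pi(k)-\mu_1$, and \eqref{eq:bound} gives
\begin{equation}\label{eq:key}
   k+\pi(k)\le s+\mu_1\qquad(\mu_1\le k\le s).
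\end{equation}
Since $\pi$ is a permutation, the average of the left side over $k$ is
exactly $s+\mu_1$. So equality holds for every $k$, that is,
$\pi(k)=s+\mu_1-k$.

Therefore $\tau$ and $\sigma$ agree on all $J$-highest vertices. Both
commute with $f_p$ for $p\in J$, so $\tau=\sigma$. We conclude that
$f_0=\tau f_1\tau^{-1}=\sigma f_1\sigma$. Reading the arrows backward
gives $e_0=\sigma e_1\sigma$. \qed

\section{Local Relations in Doubly Laced Crystals}\label{sec:local}

\subsection{Realization of Rank Two Crystals}

The $\{i,j\}$-component of $v$ is a highest weight crystal $B(\lambda)$
for the rank two subalgebra, so we may work there. In type
$A_1\times A_1$ it is a product of two strings, and case 1 of Theorem
\ref{thm:local} holds. We therefore assume that
\[
 \langle h_i,\alpha_j\rangle=-1,\qquad
 \langle h_j,\alpha_i\rangle=-m,\qquad m\in\{1,2\}.
\]
There is an injection $B(\lambda)\to B(\infty)$ that commutes with the
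raising operators, zero values included \cite{K91}. Composing it with the
Kashiwara embedding \cite{K93} for the sequence $i,j,i,j,\dots$ gives the
following; see \cite[Section 2.4 and Theorem 4.1]{NZ}.

\begin{proposition}\label{prop:coords}
There is an injection $b\mapsto(z_1,z_2,z_3,z_4)$ from $B(\lambda)$ to
$\mathbb Z_{\ge0}^4$, with $z_3\ge z_4$, and with $z_4=0$ if $m=1$, that
has the following property. Put
\[
 \rho_1=z_1-z_2+2z_3-z_4,\quad \rho_2=z_2-mz_3+2z_4,\quad
 \rho_3=z_3-z_4,\quad \rho_4=z_4 .
\]
If $\rho_1>\rho_3$, then $e_i$ lowers $z_1$ by one. Otherwise $e_i$
lowers $z_3$ by one if $\rho_3>0$, and gives $0$ if $\rho_3=0$. The same
rule holds for $e_j$, with the indices $2,4$ in place of $1,3$.
\end{proposition}

Lowering $z_k$ by one will be called \emph{move} $\mv k$. Set
\[
 x=\rho_4-\rho_2=-z_2+mz_3-z_4,\qquad y=\rho_3-\rho_1=-z_1+z_2-z_3 .
\]
Proposition \ref{prop:coords} then reads as follows.
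\[
\begin{array}{c|c|c|c|c}
\text{move}&\text{operator}&\text{used when}&\text{change in }(x,y)
  &\text{nonzero}\\ \hline
\mv1&e_i&y<0   &(0,1) &\text{always}\\
\mv2&e_j&x<0   &(1,-1)&\text{always}\\
\mv3&e_i&y\ge0 &(-m,1)&\text{iff }\rho_3>0\\
\mv4&e_j&x\ge0 &(1,0) &\text{iff }\rho_4>0
\end{array}
\]
We record a path upward from $v$ by its moves, \emph{read from left to
right}. Two such paths have the same endpoint if and only if they contain
each move equally often. Let $(x_0,y_0)$ be the value of $(x,y)$ at $v$.
After an initial segment with $N_k$ copies of move $\mv k$, we have
\begin{equation}\label{eq:state}
  x=x_0+N_2-mN_3+N_4,\qquad y=y_0+N_1-N_2+N_3 .
\end{equation}
If $x_0\ge0$, then $e_jv\ne0$ forces $z_4>0$, and hence $m=2$.

\subsection{Existence of the Relations}

The rows of the next table cover all values of $(x_0,y_0)$. The last
column gives the corresponding case of Theorem \ref{thm:local}.
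\[
\begin{array}{c|l|l|l|c}
 &\text{condition}&e_i\text{ first}&e_j\text{ first}&\text{case}\\ \hline
 \mathrm{(a)}&x_0<0,\ y_0<0    &\mv{12}&\mv{21}&1\\
 \mathrm{(b)}&x_0\ge0,\ y_0<0  &\mv{14}&\mv{41}&1\\
 \mathrm{(c)}&x_0<0,\ y_0>0    &\mv{32}&\mv{23}&1\\
 \mathrm{(d)}&x_0\ge2,\ y_0\ge0&\mv{34}&\mv{43}&1\\
 \mathrm{(e)}&x_0<0,\ y_0=0    &\mv{3221}&\mv{2132}&2\\
 \mathrm{(f)}&x_0=1,\ y_0\ge0  &\mv{3243}&\mv{4332}&2\\
 \mathrm{(g)}&x_0=0,\ y_0>0    &\mv{32243}&\mv{43232},\ \mv{43322}&3\\
 \mathrm{(h)}&x_0=0,\ y_0=0    &\mv{3224132},\ \mv{3221432}
                               &\mv{4332221},\ \mv{4323221}&4
\end{array}
\]

\begin{lemma}\label{lem:exist}
The words in the row containing $(x_0,y_0)$ are paths upward from $v$
with a common endpoint.
\end{lemma}

\begin{proof}
By \eqref{eq:state}, every listed move meets its sign condition on $x$ or
$y$. It remains to see that no move gives $0$. Since $e_iv$ and $e_jv$
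are nonzero, at $v$ we have $\rho_3\ge1$ if $y_0\ge0$, and $\rho_4\ge1$
if $x_0\ge0$. Only move $\mv4$ changes $\rho_4$. The value of $\rho_3$
falls by one under $\mv3$, rises by one under $\mv4$, and is otherwise
constant.

In each listed word, $\mv4$ occurs at most once, and only if $x_0\ge0$.
Move $\mv3$ occurs at most twice, and only if $y_0\ge0$, and a second
$\mv3$ always comes after the $\mv4$. So no move gives $0$. The words in
a row are rearrangements of each other, so they have the same endpoint.
\end{proof}

\begin{example}
In row (h), the word $\mv{3224132}$ passes through the values
\[
 (0,0),\ (-2,1),\ (-1,0),\ (0,-1),\ (1,-1),\ (1,0),\ (-1,1),\ (0,0)
\]
of $(x,y)$. Odd moves are $e_i$ and even moves are $e_j$, so its endpoint
is $e_je_i^2e_j^3e_iv$.
\end{example}

\subsection{Minimality of the Relations}

\begin{lemma}\label{lem:min}
In rows (e)--(h), let $P$ and $Q$ be paths upward from $v$ with the same
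endpoint, starting with $e_i$ and $e_j$ respectively. If they are no
longer than the words listed in that row, then they are among those words.
\end{lemma}

\begin{proof}
Let $n_k$ be the number of moves $\mv k$ in $P$, which is also the number
in $Q$. As in \eqref{eq:state}, $N_k$ counts these moves in an initial
segment.

\smallskip\noindent\emph{Row (e).}
Here $P$ starts with $\mv3$ and $Q$ with $\mv2$. So $Q$ contains a
$\mv3$, and just before the first one $y\ge0$ gives $N_1\ge N_2\ge1$. So
$P$ contains a $\mv1$, and just before the first one $y<0$ gives
$N_2>N_3\ge1$. Hence $n_1\ge1$, $n_2\ge2$ and $n_3\ge1$. If the length is
at most $4$, these are equalities, and the same two conditions force
$P=\mv{3221}$ and $Q=\mv{2132}$.

\smallskip
In the other rows $m=2$ and $x_0\in\{0,1\}$. The path $P$ starts with
$\mv3$ and $Q$ starts with $\mv4$. The sign conditions on $x$ give
\begin{align}
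 N_2&\ge2N_3-x_0 &&\text{just before the first $\mv4$ of $P$,}
   \label{eq:P}\\
 2N_3&\ge x_0+t+1 &&\text{just before the $t$-th $\mv2$ of $Q$.}
   \label{eq:Q}
\end{align}
By \eqref{eq:P} we have $n_2\ge2-x_0$. Then \eqref{eq:Q} with $t=2-x_0$
gives $n_3\ge2$. Also $n_4\ge1$.

\smallskip\noindent\emph{Rows (f) and (g).}
The length is at most $5-x_0$, so $(n_1,n_2,n_3,n_4)=(0,2-x_0,2,1)$. By
\eqref{eq:P}, the $\mv4$ in $P$ follows every $\mv2$ and only one $\mv3$.
By \eqref{eq:Q}, the first $\mv2$ in $Q$ follows a $\mv3$, and the last
$\mv2$ follows both. Only the listed words meet these conditions.

\smallskip\noindent\emph{Row (h).}
Suppose that two $\mv3$'s precede the first $\mv4$ of $P$. Then
$n_2\ge4$ by \eqref{eq:P} and $n_3\ge3$ by \eqref{eq:Q}, so the length is
at least $8$, which is excluded. Thus the second $\mv3$ of $P$ follows a
$\mv4$, and by \eqref{eq:P} it follows at least two $\mv2$'s. Just before
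it, $y=N_1-N_2+1\ge0$, so it also follows a $\mv1$.

Consequently $Q$ contains a $\mv1$. Just before the first one, $y<0$
gives $N_2\ge N_3+1$, while \eqref{eq:Q} with $t=N_2$ gives
$2N_3\ge N_2+1$. So $N_3\ge2$ and $N_2\ge3$ at that point. As the length
is at most $7$, we get $(n_1,n_2,n_3,n_4)=(1,3,2,1)$, and $Q$ ends with
its $\mv1$. By \eqref{eq:Q}, the first $\mv2$ of $Q$ follows a $\mv3$ and
the second follows both. Hence $Q$ is $\mv{4323221}$ or $\mv{4332221}$.

In $P$, the second $\mv3$ comes after both the $\mv1$ and the $\mv4$. The
sign conditions then force $P$ to begin with $\mv{322}$, reaching
$(x,y)=(0,-1)$. From there $x\ge0$ until the second $\mv3$, so the last
$\mv2$ comes after it. Hence $P$ is $\mv{3221432}$ or $\mv{3224132}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}

Replace odd moves by $e_i$ and even moves by $e_j$, and reverse each word
to read it as a composition of operators. The rows of the table become
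the equalities of the indicated cases. These hold by Lemma
\ref{lem:exist}, and Lemma \ref{lem:min} gives the minimality assertions.
Finally, reversing all arrows of the rank two crystal $B(\lambda)$
produces $B(-w_0\lambda)$. This gives the statement for $f_i$ and $f_j$.
\qed

\end{document}
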